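\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{assume}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\ck{\mathcal{K}}
\newcommand\ksst{\preceq_\ck}
\newcommand\lsdk{LS^d(\ck)}
\newcommand\Set{\mathbf{Set}}
\newcommand\Lin{\mathbf{Lin}}
\newcommand\metr{\mathbf{d}}
\newcommand\dc{\operatorname{dc}}
\newcommand\otp{\operatorname{otp}}
\newcommand\colim{\operatorname{colim}}


\begin{document}
\title[Stability in categorical $\kappa$-concrete AECs]
{A short proof of stability in categorical $\kappa$-concrete AECs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lieberman and Rosick\'y that a categorical $\kappa$-concrete AEC is Galois stable in each sufficiently large $\mu$ below the categoricity cardinal with $\mu^+\triangleright\kappa$. One explicit embedding of linear orders replaces the brimful orders and universal extensions of the original argument, and coherence is not used. For metric AECs, the same proof gives $\mu$-$\metr$-stability without the sharp inequality.
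\end{abstract}

\maketitle

\section{Introduction}

This paper concerns one of the first steps of classification theory, the passage from categoricity in a cardinal to stability below it. The result is due to Morley \cite{Mo} for first order theories and to Shelah \cite{Sh} for abstract elementary classes (AECs) with amalgamation. Lieberman and Rosick\'y carried it over to accessible categories. They did so first in \cite{LR1}, where directed colimits are computed on underlying sets, and then in \cite{LR2} for \emph{$\kappa$-concrete AECs}, where this is required only of $\kappa$-directed colimits. The latter framework includes metric AECs (mAECs). The central result of \cite{LR2}, Theorem~6.5, says that a large $\nu$-categorical $\kappa$-concrete AEC with amalgamation and joint embedding is $\mu$-stable whenever
$$\lambda_U+\lambda_E\leq\mu^+\leq\nu\qquad\mbox{and}\qquad\mu^+\triangleright\kappa.$$
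Here $\lambda_U$ and $\lambda_E$ are thresholds attached to the underlying set functor $U$ and to an Ehrenfeucht-Mostowski functor $E$.

The proof in \cite{LR2} is the only one we know in this generality. It adapts the proof in \cite{LR1}, which in turn adapts an argument of Hyttinen presented in \cite{Ba}~8.20--21. There are four stages:
\begin{enumerate}
\item One finds a \emph{brimful} linear order of cardinality $\nu$: roughly, each small suborder has a small extension that absorbs all of its other small extensions within the order.
\item Brimfulness is transferred along $E$ to the categorical object.
\item Universal extensions inside the categorical object are used to bound the number of types it realizes.
\item The bound is passed from the categorical object to the whole category.
\end{enumerate}
We replace the first three stages by a single formula, that of Lemma~\ref{order}. A type involves just one element, and one element of $E(\nu)$ depends on fewer than $\kappa$ indices. So a suborder $J$ need only have its extensions by fewer than $\kappa$ points absorbed. In the ordinal $\nu$ itself, all of these fit into the order obtained by placing a copy of $\kappa$ in each gap of $J$.

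The use of a well-order is Morley's idea, and the device of moving the indices of an element while fixing a suborder is familiar from, e.g., \cite{Ba}~10.11 and Section~4 of \cite{LR3}. Morley's argument counts the possible positions of a tuple of indices over $J$. Here that count would give $\mu^{<\kappa}$, which may exceed $\mu$ even though $\mu^+\triangleright\kappa$: take $\kappa=\mu=\aleph_1<2^{\aleph_0}$. We therefore do not count positions, but put them all in one order of cardinality $\mu$.

For stage (4), \cite{LR2} refers to \cite{LR1}, where sufficiently large sizes are cardinalities. In the present setting size can decrease along a morphism (Example~\ref{marked}), so we supply a complete argument in Lemma~\ref{extend}.

Section~\ref{maecs} fixes terminology and recalls why mAECs fall under the theorem. The proof itself consists of Lemmas~\ref{card}, \ref{extend} and~\ref{order} and Proposition~\ref{realize}. No result of \cite{LR2} is assumed. Besides basic facts on accessible categories, we quote only the existence of EM-functors, which is needed even to state the theorem.

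\section{Metric AECs as Accessible Categories}\label{maecs}

Our terminology is that of \cite{AR} and \cite{MP}. For regular $\theta$, an object is \emph{$\theta$-presentable} if its hom-functor preserves $\theta$-directed colimits. A category is \emph{$\theta$-accessible} if it has $\theta$-directed colimits and each object is such a colimit of members of a fixed set of $\theta$-presentable objects. An object has \emph{size} $\nu$ if it is $\nu^+$-presentable but not $\theta$-presentable for any regular $\theta\leq\nu$. We will use the following fact, \cite{BR}~4.1.

\begin{propo}\label{well}
A $\lambda$-accessible category with directed colimits is $\theta$-accessible for every regular $\theta\geq\lambda$.
\end{propo}

An \emph{mAEC} (see \cite{HH}, \cite{Z}) is a class $\ck$ of structures on complete metric spaces, with continuous operations and predicates, together with a partial order $\ksst$ refining the substructure relation. Both are closed under isomorphism, and the following axioms hold, where $\dc$ denotes density character.
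\begin{enumerate}
\item The completion of the union of a $\ksst$-chain carries a unique structure in $\ck$ extending the given ones, and is the least $\ksst$-upper bound of the chain.
\item (Coherence) If $M_1\subseteq M_2$ and $M_1,M_2\ksst M_3$, then $M_1\ksst M_2$.
\item There is an infinite cardinal $\lsdk$ such that each subset $A$ of $M\in\ck$ lies in some $N\ksst M$ with $\dc(N)\leq\dc(A)+\lsdk$.
\end{enumerate}
Morphisms are the isomorphisms onto $\ksst$-substructures, and $U$ is the underlying set functor. We treat a many-sorted structure as the disjoint union of its sorts. By the usual induction on the cardinality of the index set, (1) extends from chains to directed systems (\cite{Z}~1.2.6, cf.\ \cite{AR}~1.7).

The next result comes from Section~3 of \cite{LR2}. We include the argument, in condensed form, to keep the application to mAECs self-contained.

\begin{propo}\label{maecacc}
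An mAEC $\ck$ has directed colimits, and $U$ preserves the $\aleph_1$-directed ones. For regular $\theta>\lsdk$, $\ck$ is $\theta$-accessible, and $M$ is $\theta$-presentable if and only if $\dc(M)<\theta$. In particular, for $\nu>\lsdk$, the objects of size $\nu$ are those of density character $\nu$.
\end{propo}

\begin{proof}
The completed union of a directed system is its colimit: a cocone extends uniquely to it by continuity, and the extension is a morphism by (1). An $\aleph_1$-directed union is already complete.

Let $\dc(M)<\theta$, and consider a morphism from $M$ to a $\theta$-directed union. One term contains the image of a dense subset of $M$. Being complete, it contains the image of $M$, and by (2) the resulting factorization is a morphism. So $M$ is $\theta$-presentable. By (2) and (3), an arbitrary $M$ is the $\theta$-directed union of its $\ksst$-substructures of density character less than $\theta$, and if $M$ is $\theta$-presentable it equals one of them. Finally, up to isomorphism there is only a set of structures of density character less than $\theta$.
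\end{proof}

\section{$\kappa$-concrete AECs}\label{caecs}

Let $\kappa$ and $\lambda$ be regular cardinals.

\begin{defi}\label{caec}
A \emph{$(\kappa,\lambda)$-concrete AEC}, or \emph{$(\kappa,\lambda)$-CAEC}, is a pair $(\ck,U)$ such that
\begin{enumerate}
\item $\ck$ is a $\lambda$-accessible category with directed colimits, in which every morphism is a monomorphism;
\item $U:\ck\to\Set$ is faithful and preserves monomorphisms and $\kappa$-directed colimits;
\item $(\ck,U)$ is coherent, replete and iso-full in the sense of \cite{LR1}.
\end{enumerate}
\end{defi}

We will never use (3), and everything below holds for pairs satisfying (1) and (2). By Proposition~\ref{maecacc}, mAECs are such pairs, with $\kappa=\aleph_1$ and $\lambda=\lsdk^+$.

We fix a regular cardinal $\lambda_U\geq\kappa+\lambda$ such that $|UK|<\lambda_U$ for all $\lambda_U$-presentable $K$. One exists by \cite{AR}~2.19. The inequality $\lambda_U\geq\kappa$ is used tacitly in \cite{LR2}; we return to it in Remark~\ref{hilbert}.

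For regular $\theta>\kappa$, the \emph{sharp inequality} $\theta\triangleright\kappa$ means that, in any $\kappa$-directed poset, each subset of cardinality less than $\theta$ is contained in a $\kappa$-directed subset of cardinality less than $\theta$ (\cite{MP}~2.3, \cite{AR}~2.11). It enters only through the following standard estimate (cf.\ \cite{LR2}~4.7).

\begin{lemma}\label{card}
If $\mu^+\geq\lambda_U$ and $\mu^+\triangleright\kappa$, then $|UK|\leq\mu$ for every $\mu^+$-presentable object $K$.
\end{lemma}

\begin{proof}
Write $K=\colim_{i\in I}K_i$, with $I$ $\lambda_U$-directed and each $K_i$ $\lambda_U$-presentable. Then $I$ is $\kappa$-directed and $|UK_i|\leq\mu$. Since $\mu^+\triangleright\kappa$, $K$ is the $\mu^+$-directed colimit of the objects $K_S=\colim_{i\in S}K_i$, where $S$ ranges over the $\kappa$-directed subsets of $I$ of cardinality at most $\mu$. So the identity of $K$ factors through some $K_S$, and $UK$ is a retract of $UK_S=\colim_{i\in S}UK_i$, a set of cardinality at most $\mu$.
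\end{proof}

\section{EM-Models}\label{em}

Let $\Lin$ be the category of linear orders and order embeddings. Products of linear orders are ordered lexicographically, with the first coordinate dominant. An \emph{EM-functor} is a faithful functor on $\Lin$ that preserves directed colimits, and a category is \emph{large} if it is not equivalent to a small one. The following is the categorical form of Morley's construction of EM-models; see \cite{MP}~3.4.1, \cite{BR}~4.4 and Section~2 of \cite{LR1}.

\begin{theo}\label{emexists}
Every large accessible category with directed colimits, all of whose morphisms are monomorphisms, admits an EM-functor $E$. Moreover, there is a cardinal $\lambda_E$ such that $E(I)$ has size $|I|$ for all infinite $I$ with $|I|^+\geq\lambda_E$.
\end{theo}

From here on we adopt the standing hypotheses of Section~6 of \cite{LR2}.

\begin{assume}\label{assume}
$(\ck,U)$ is a large $(\kappa,\lambda)$-CAEC with the amalgamation and joint embedding properties. We fix $E:\Lin\to\ck$ and $\lambda_E$ as in Theorem~\ref{emexists}.
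\end{assume}

\begin{rem}\label{support}
For regular $\theta$, a linear order $I$ is the $\theta$-directed union of its subsets of cardinality less than $\theta$. Hence, for any EM-functor $F:\Lin\to\ck$:
\begin{enumerate}
\item a morphism from a $\theta$-presentable object to $F(I)$ factors through $F(J)\to F(I)$ for some $J\subseteq I$ with $|J|<\theta$;
\item each element of $UF(I)$ comes from $UF(S)$ for some $S\subseteq I$ with $|S|<\kappa$.
\end{enumerate}
\end{rem}

To apply categoricity, we must be able to place given data in an object of size exactly $\nu$. We do this with an EM-functor over a given object, the counterpart of the classical step of naming a model by constants. Faithfulness keeps the size from dropping, much as in \cite{BR}~4.4.

\begin{lemma}\label{extend}
Let $\nu\geq\kappa+\lambda$, let $f:M\to N$ with $M$ $\nu^+$-presentable, and let $A\subseteq UN$ with $|A|\leq\nu$. Then there is a commutative square
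$$\xymatrix{N\ar[r]^{n} & Q\\ M\ar[u]^{f}\ar[r]_{g} & P\ar[u]_{p}}$$
in which $P$ has size $\nu$ and the image of $Up$ contains $Un[A]$.
\end{lemma}

\begin{proof}
The category $N\!\downarrow\!\ck$ of objects under $N$ is accessible (\cite{AR}~2.44), its directed colimits are computed in $\ck$, and its morphisms are monomorphisms. It is also large: the sets $UE(I)$ have unbounded cardinality because $UE$ is faithful, and $N$ can be jointly embedded with any $E(I)$. Applying Theorem~\ref{emexists} to it and forgetting $N$, we get an EM-functor $F:\Lin\to\ck$ and a morphism $n:N\to Q=F(\nu)$.

Define $s:\nu\to\nu\times 2$ by $s(\beta)=(\beta,0)$. For $\alpha<\nu$, let $s_\alpha$ agree with $s$ except that $s_\alpha(\alpha)=(\alpha,1)$. As $UF$ is faithful, there is $x_\alpha\in UQ$ on which $UF(s)$ and $UF(s_\alpha)$ differ. By Proposition~\ref{well}, $Q$ is a $\nu^+$-directed colimit of $\nu^+$-presentable objects, and $U$ preserves this colimit. So $nf$ factors through some $p:P\to Q$, with $P$ $\nu^+$-presentable, such that the image of $Up$ contains $Un[A]$ and all the $x_\alpha$.

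If $P$ were $\theta$-presentable for a regular $\theta\leq\nu$, then $p$ would factor through $F(J)$ for a proper subset $J$ of $\nu$. For $\alpha\in\nu\setminus J$, the maps $s$ and $s_\alpha$ agree on $J$, so $F(s)p=F(s_\alpha)p$. This contradicts the choice of $x_\alpha$. Thus $P$ has size $\nu$.
\end{proof}

In an AEC or mAEC one could dispense with $F$ and simply embed $N$ jointly with $E(\nu)$, since cardinality and density character cannot decrease along morphisms. This shortcut is not available in general.

\begin{exam}\label{marked}
Take as objects all metric spaces, together with a \emph{marked} copy of each complete one. Morphisms are the isometric embeddings, except that a marked space has no morphism to an unmarked one. Let $U$ add one extra point to each marked space. This pair is coherent and satisfies (1) and (2) of Definition~\ref{caec} with $\kappa=\lambda=\aleph_1$. Uncountable sizes are cardinalities for unmarked spaces and density characters for marked ones. If $\rho$ is an uncountable cardinal of cofinality $\omega$, the unmarked $\ell^2(\rho)$ has size $\rho^{\aleph_0}>\rho$, yet it embeds in the marked $\ell^2(\rho)$, which has size $\rho$.
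\end{exam}

\section{Stability}\label{stab}

\begin{defi}
Consider pairs $(f,a)$ with $f:M\to N$ and $a\in UN$. We write $(f_1,a_1)\sim(f_2,a_2)$ if there are morphisms $h_1,h_2$ with $h_1f_1=h_2f_2$ and $Uh_1(a_1)=Uh_2(a_2)$. By amalgamation this is an equivalence relation, and its classes are the \emph{(Galois) types} over $M$. The morphism $f$ \emph{realizes} the types of the pairs $(f,a)$, $a\in UN$.

The category $\ck$ is \emph{$\mu$-stable} if there are at most $\mu$ types over each object of size $\mu$. It is \emph{$\nu$-categorical} if it has exactly one object of size $\nu$, up to isomorphism.
\end{defi}

Note that $(f,a)\sim(hf,Uh(a))$ for any morphism $h$ out of $N$. Under Assumption~\ref{assume}, the result we are after is the following.

\begin{theo}[\cite{LR2}~6.5]\label{main}
Suppose that $\ck$ is $\nu$-categorical, that $\lambda_U+\lambda_E\leq\mu^+\leq\nu$, and that $\mu^+\triangleright\kappa$. Then there are at most $\mu$ types over any $\mu^+$-presentable object. In particular, $\ck$ is $\mu$-stable.
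\end{theo}

We begin with the fact about linear orders promised in the introduction.

\begin{lemma}\label{order}
Let $J\subseteq\nu$, put $L=(J\cup\{\nu\})\times(\kappa+1)$, and define $e:J\to L$ by $e(j)=(j,\kappa)$. For every $S\subseteq\nu$ with $|S|<\kappa$, $e$ extends to an order embedding $e_S:J\cup S\to L$.
\end{lemma}

\begin{proof}
For $x\in S\setminus J$, let $x^*$ be the least element of $J\cup\{\nu\}$ above $x$, and set
$$e_S(x)=(x^*,\otp(S\cap x)),$$
where $\otp$ denotes order type. The second coordinate is less than $\kappa$, so $e_S(x)$ lies above $e(j)$ for $j<x$ and below $e(j)$ for $j>x$. If $x<y$ are both in $S\setminus J$, then $x^*\leq y^*$ and $\otp(S\cap x)<\otp(S\cap y)$.
\end{proof}

\begin{propo}\label{realize}
Suppose that $\ck$ is $\nu$-categorical, $\kappa\leq\mu$, and $\lambda+\lambda_E\leq\mu^+\leq\nu$. Let $T$ be a set of at most $\nu$ types over a $\mu^+$-presentable object $M$. Then a single morphism from $M$ to an object of size $\mu$ realizes every type in $T$.
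\end{propo}

\begin{proof}
Amalgamating representatives of the types one at a time, and taking colimits at limit stages, we obtain $f:M\to N$ realizing all of $T$. Apply Lemma~\ref{extend} to a set $A$ consisting of one realization of each type. The resulting square shows that $g:M\to P$ also realizes all of $T$. Both $P$ and $E(\nu)$ have size $\nu$, so by categoricity we may take $P=E(\nu)$.

By Remark~\ref{support}(1), $g$ factors through some $g_0:M\to E(J)$, where $J\subseteq\nu$ and, enlarging $J$ if necessary, $|J|=\mu$. Let $L$ and $e$ be as in Lemma~\ref{order}. Since $\kappa\leq\mu$, we have $|L|=\mu$, so $E(L)$ has size $\mu$. We claim that $E(e)g_0:M\to E(L)$ realizes every type realized by $g$.

Let $b\in UE(\nu)$. By Remark~\ref{support}(2), $b$ is the image of some $c\in UE(J\cup S)$ with $|S|<\kappa$. Consider the diagram
$$\xymatrix{ & & & E(\nu)\\
M\ar[r]^{g_0} & E(J)\ar[r] & E(J\cup S)\ar[ur]\ar[dr]_{E(e_S)} & \\
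 & & & E(L)}$$
whose unlabelled arrows are induced by inclusions, and write $g_S$ for the composite $M\to E(J\cup S)$. The upper path is $g$ and the lower path is $E(e)g_0$. Hence
$$(g,b)\sim(g_S,c)\sim\bigl(E(e)g_0,\,UE(e_S)(c)\bigr),$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\kappa\leq\mu$, because $\mu^+\triangleright\kappa$. If there were $\mu^+$ distinct types over a $\mu^+$-presentable $M$, Proposition~\ref{realize} would realize them all in one object of size $\mu$. By Lemma~\ref{card}, such an object has at most $\mu$ elements.
\end{proof}

In an mAEC, the \emph{distance} between two types over $M$ is the infimum of the distances between their realizations in common extensions of $M$. The class is \emph{$\mu$-$\metr$-stable} if, whenever $\dc(M)=\mu$, the space of types over $M$ has density character at most $\mu$. Part (1) of the next result is \cite{LR2}~6.8.

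\begin{theo}\label{metric}
Let $\ck$ be an mAEC with arbitrarily large models, amalgamation and joint embedding, and with a unique model of density character $\nu$ up to isomorphism.
\begin{enumerate}
\item $\ck$ is $\mu$-stable, hence $\mu$-$\metr$-stable, if $\lambda_U+\lambda_E\leq\mu^+\leq\nu$ and $\mu^+\triangleright\aleph_1$.
\item $\ck$ is $\mu$-$\metr$-stable for every uncountable $\mu$ with $\lsdk^++\lambda_E\leq\mu^+\leq\nu$.
\end{enumerate}
\end{theo}

\begin{proof}
In both cases $\lsdk\leq\mu<\nu$. By Proposition~\ref{maecacc}, $\ck$ is $\nu$-categorical, and its $\mu^+$-presentable objects are those of density character at most $\mu$. So (1) is a case of Theorem~\ref{main}.

For (2), suppose that $\dc(M)=\mu$ and that the space of types over $M$ has density character greater than $\mu$. Choose a maximal $1/k$-separated set of types for each integer $k\geq 1$. The union of these sets is dense, so one of them contains $\mu^+$ types. Proposition~\ref{realize} realizes these types in a model of density character at most $\mu$. Their realizations form a $1/k$-separated set of $\mu^+$ points in that model, which is impossible.
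\end{proof}

Part (2) drops the condition $\mu^+\triangleright\aleph_1$ of \cite{LR2}, because it counts points of a dense set and so has no need of Lemma~\ref{card}. We do not claim the conclusion as new: it is remarked in \cite{VZ} that Hyttinen's argument gives stability in categorical mAECs that have suitable EM-models.

\begin{rem}\label{hilbert}
In \cite{LR2}, $\lambda_U$ is the least regular cardinal $\geq\lambda$ such that $U$ is $\lambda_U$-accessible and preserves $\lambda_U$-presentable objects. The inequality $\lambda_U\geq\kappa$ is not stated, but it is used in \cite{LR2}~4.13, where the index poset is treated as $\kappa$-directed. It is automatic if $\kappa\leq\lambda$, as for mAECs, and also if $\kappa$ is the least cardinal for which $U$ preserves $\kappa$-directed colimits.

It cannot be omitted. Suppose that GCH holds below $\aleph_\omega$ and $2^{\aleph_\omega}=\aleph_{\omega+2}$, which is consistent relative to large cardinals \cite{Ma}. Hilbert spaces with linear isometries form an mAEC with amalgamation and joint embedding, categorical in all uncountable cardinals. With $E(I)=\ell^2(I)$, both $\lambda_E$ and the $\lambda_U$ of \cite{LR2} are at most $\aleph_2$. Regard this category as a $\kappa$-concrete AEC for the needlessly large value $\kappa=\aleph_{\omega+1}$, and let $\mu=\kappa$. Then $\mu^+\triangleright\kappa$, but $\ell^2(\mu)$ has $\mu^{\aleph_0}>\mu$ elements, and these have distinct types over $\ell^2(\mu)$.
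\end{rem}

\end{document}
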